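\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\partial}
\newcommand{\avg}{\operatorname*{avg}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Detecting inclusions in anisotropic media of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the detection of inclusions in an anisotropic background of bounded variation in dimension $n\geq3$, a class in which unique continuation and Runge approximation fail. We prove an almost monotonicity formula for the trace of the frequency operator of a finite-dimensional space of solutions, and deduce a doubling inequality for half of the space. It follows that hiding a volume $V$ from boundary measurements requires total variation at least $cV^{(n-1)/n}$. Near any Lipschitz background we obtain localized potentials, and lower bounds of optimal order for the eigenvalues of the difference of the Dirichlet--Neumann maps.
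\end{abstract}
\maketitle

Let $\Omega\subset\RR^n$, $n\geq3$, be a bounded connected Lipschitz domain, and let $\Gamma\subset\D\Omega$ be open and nonempty. A \emph{conductivity} is a measurable symmetric matrix field with $\lambda^{-1}I\leq\sigma\leq\lambda I$, where $\lambda\geq1$ is fixed. Equivalently, $\sigma=\sqrt{\det g}\,g^{-1}$ for a bounded measurable Riemannian metric $g$. For $f\in H^{1/2}(\D\Omega)$ with compact support in $\Gamma$, let $u_f$ solve
\[\div(\sigma\nabla u_f)=0,\qquad u_f|_{\D\Omega}=f.\]
The local Dirichlet--Neumann (DN) map is the form $\Lambda_\sigma(f,f)=\int_\Omega\sigma\nabla u_f\cdot\nabla u_f$.

We ask whether $\Lambda_\sigma$ changes when an inclusion is placed in the background $\sigma$. We call a conductivity $\sigma'$ an \emph{inclusion of contrast $c_0>0$ on $E$} if either $\sigma'-\sigma\geq c_0\chi_EI$ or $\sigma-\sigma'\geq c_0\chi_EI$ almost everywhere in $\Omega$. No regularity is asked of $\sigma'$ or of $E$. Its effect is measured by the min--max values
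\[\mu_k=\sup_{\dim\V=k}\ \inf_{0\neq f\in\V}\frac{|(\Lambda_{\sigma'}-\Lambda_\sigma)(f,f)|}{\|f\|_{H^{1/2}}^2}.\]
Our backgrounds are of bounded variation, and we write
\begin{equation}\label{eqn:hyp}
|D\sigma|\leq K\,dx+\nu,\qquad \I(x)=\int|x-y|^{1-n}\,d\nu(y),
\end{equation}
where $K\geq0$ is a number and $\nu$ is a finite positive measure. Thus $\nu$ carries the jumps, the Cantor part, and the part of the gradient above $K$. The main result is the following.

\begin{thm}\label{thm:detect}
Let $\Omega'\subset\subset\Omega$ and $K\geq0$. There is an $\eta>0$, depending only on $\Omega,\Omega',\Gamma,\lambda$ and $K$, with the following property. Suppose that $\sigma$ satisfies \eqref{eqn:hyp} in $\Omega$, and that $E\cap\Omega'\cap\{\I\leq\eta\}$ has positive measure. Then every inclusion of contrast $c_0$ on $E$ satisfies
\begin{equation}\label{eqn:eigen}
\mu_k\geq c_0\exp(-C_Ek^{1/(n-1)}),\qquad k=1,2,\dots
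\end{equation}
If $E\supset B(x,r)$, where $x\in\Omega'$, $\I(x)\leq\eta$ and $r\leq1/2$, then $\mu_k\geq c_0r^{Ck^{1/(n-1)}}$, with $C$ depending on the same data as $\eta$.
\end{thm}

The order of decay is optimal, as one sees from concentric balls with $\sigma=I$. Let $\N$ be the set, defined up to a null set, on which $\nabla u_f=0$ for all $f$. This is the hidden set: $\sigma$ can be altered arbitrarily on $\N$ without altering $\Lambda_\sigma$.

\begin{cor}\label{cor:iso}
\begin{enumerate}
\item[(i)] Under \eqref{eqn:hyp} we have $|\N\cap\Omega'|\leq C\nu(\Omega)^{n/(n-1)}$. In particular, every conductivity of bounded variation satisfies
\[|\N\cap\Omega'|^{(n-1)/n}\leq C(\Omega,\Omega',\Gamma,\lambda)\,|D\sigma|(\Omega).\]
\item[(ii)] If $\sigma\in W^{1,p}$, $p>n$, and $\|(|\nabla\sigma|-K)_+\|_{L^p}$ is small enough, then \eqref{eqn:eigen} holds for every $E\subset\Omega'$ of positive measure.
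\item[(iii)] If $\sigma\in W^{1,p}$, $p>n$, has arbitrary norm, then each point of $\Gamma$ has a neighbourhood $O$ such that \eqref{eqn:eigen} holds for every $E\subset O\cap\Omega$ of positive measure.
\end{enumerate}
\end{cor}

Contrasts that change sign are covered by the next theorem, which requires regularity only along a channel leading from $\Gamma$ to the inclusion.

\begin{thm}\label{thm:localized}
Let $U\subset\Omega$ be open and connected, and let it contain the intersection of $\Omega$ with a neighbourhood of a point of $\Gamma$. Let $B\subset\subset U$ be a ball and $K\geq0$. There is an $\eta>0$ such that, whenever \eqref{eqn:hyp} holds in $U$ with $\nu(U)\leq\eta$, there are $f_j$ with
\[\int_B|\nabla u_{f_j}|^2=1,\qquad\int_{\Omega\setminus U}|\nabla u_{f_j}|^2\to0.\]
Consequently $\Lambda_{\sigma'}\neq\Lambda_\sigma$ for every conductivity $\sigma'$ with $\sigma'-\sigma\geq c_0\chi_BI$ in $U$, or $\sigma-\sigma'\geq c_0\chi_BI$ in $U$, whatever its values outside $U$.
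\end{thm}

The problem goes back to Calder\'on \cite{Calderon}. Cristina and P\"aiv\"arinta \cite{CP} studied anisotropic inclusions in a $C^3$ background. They followed the frequency of a solution along a shrinking family of domains and derived a quantitative Runge approximation, which R\"uland and Salo \cite{RS} later obtained for Lipschitz coefficients. Localized potentials are due to Gebauer \cite{Gebauer}. They underlie the monotonicity method \cite{HU}, whose anisotropic version is in \cite{GJZ}.

These results rest on unique continuation for the background. It holds for Lipschitz matrices \cite{GL}, across regular interfaces \cite{CW}, for log-Lipschitz matrices \cite{Jeznach}, and for scalar $C^{0,1/2}$ coefficients \cite{Liu}. It fails for H\"older continuous matrices \cite{Miller,Mandache}. We know of no earlier detection theorem for anisotropic backgrounds in dimension $n\geq3$ outside the classes where it holds.

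The Calder\'on problem itself has recently been solved for smooth metrics \cite{OpenAI1}. Uniqueness is false for bounded measurable conductivities \cite{OpenAI2}, and for scalar conductivities in $W^{1,p}$, $p<2$ \cite{CJLT}. In the latter construction the difference of two of the potentials $V_i$ of \cite[\S2]{CJLT} also violates unique continuation. A dilation makes the total variation of these examples as small as we please. Our theorems therefore apply to media in which both unique continuation and Calder\'on uniqueness fail.

The results have two limitations. Apart from Corollary \ref{cor:iso}(iii), they give information only when $\nu$ is small, although $K$ and the size of the jumps are arbitrary. We do not know whether a conductivity of large but finite variation can hide an interior ball. We also treat only contrasts with a sign near the point of detection, so that changes of variables play no role.

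Our substitute for unique continuation is a statement about spaces of solutions. We write $\|\cdot\|_A$ for the norm of $L^2(A)$, and $B_r=B(0,r)$.

\begin{thm}\label{thm:doubling}
There are $c,r_*,C>0$, depending only on $n$ and $\lambda$, with the following property. Let $\sigma$ satisfy \eqref{eqn:hyp} in $B_1$ with $K+\I(0)\leq c$. Let $L\geq1$, and let $\V$ be an $m$-dimensional space of solutions with
\[0<\|\nabla u\|^2_{B_1}\leq e^L\|\nabla u\|^2_{B_{r_*}}\qquad(0\neq u\in\V).\]
If $m\geq C\,\I(0)L^{n-1}$, then $\V$ has a subspace of dimension at least $m/2$ on which
\[\|\nabla u\|^2_{B_r}\leq e^{CL}\|\nabla u\|^2_{B_{r/2}}\qquad\text{for all }0<r\leq r_*.\]
\end{thm}

For $\nu=0$ and $m=1$ this is the doubling inequality of Garofalo and Lin \cite{GL}.

The proof starts from Almgren's frequency \cite{Almgren}. For one solution, the error in its monotonicity has the form $\int|D\sigma||\nabla u|^2$. This cannot be controlled, because $\nabla u$ may concentrate where $\sigma$ is rough. On a space of solutions the frequency becomes a symmetric operator, and the error for its trace contains $\sum_j|\nabla u_j|^2$ over an orthonormal basis. As long as all frequencies are at most $\kappa$, a smoothed version of this sum has a pointwise bound that does not depend on the dimension. The error is then linear in $\nu$. We let the radius decrease, and discard an eigenvector whenever its frequency reaches $\kappa$. Each removal lowers the trace by $\kappa$, so only a few can occur.

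Traces and determinants of Gram matrices of solutions were used by Colding and Minicozzi \cite{CM} and by Li \cite{Li} to bound dimensions from above. Smoothing the coefficients at a scale set by the frequency is used in \cite{Jeznach,Liu}, and our smoothing error is a commutator of the type in \cite{DL}. Finitely many modes are also discarded, for a different purpose, in the construction of complex geometrical optics solutions in \cite[\S3]{Liu}, where that idea is credited to Chen, Jiang, Liu and Tao.

\section{Preliminaries}

In this section and the next, implicit constants depend only on $n$ and $\lambda$ unless stated otherwise. We write $\sigma^\circ$ for the trace-free part of $\sigma$, and $[u]_r^2=\int_{S^{n-1}}u(r\theta)^2\,d\theta$.

We use the Caccioppoli inequality and the De Giorgi--Nash estimates \cite[Ch.~8]{GT}. The latter provide $\gamma=n-2+2\alpha>1$, with $\alpha>0$, such that a solution in $B_R$ satisfies
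\begin{gather}
\|\nabla u\|^2_{B_\rho}\lesssim(\rho/R)^\gamma\|\nabla u\|^2_{B_R}\qquad(\rho\leq R),\label{eqn:morrey}\\
\sup_{B_{R/2}}u^2\lesssim\avg_{B_R}u^2,\qquad\Big(\osc_{B_{R/2}}u\Big)^2\lesssim R^{2-n}\|\nabla u\|^2_{B_R}.\label{eqn:DG}
\end{gather}
We also use the estimate of Meyers \cite{Meyers}: for some $q>2$,
\begin{equation}\label{eqn:meyers}
\Big(\avg_{B_{R/2}}|\nabla u|^q\Big)^{1/q}\lesssim\Big(\avg_{B_R}|\nabla u|^2\Big)^{1/2}.
\end{equation}
Applying it to a Gaussian linear combination shows that it holds for a vector $(u_1,\dots,u_m)$ of solutions, with a constant independent of $m$.

The first lemma is linear in the oscillation of $\sigma$. The Cauchy--Schwarz inequality alone would give a square root, which is not enough.

\begin{lem}\label{lem:linear}
Let $u$ be a solution in $B_2$, and let $\sigma_*$ be a constant conductivity. Then
\[\int_{B_1}|\sigma-\sigma_*||\nabla u|\lesssim\|\sigma-\sigma_*\|_{L^1(B_2)}\|\nabla u\|_{B_2}.\]
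\end{lem}
\begin{proof}
Put $V=|\sigma-\sigma_*|$, $\varepsilon=\int_{B_2}V$ and $\vartheta=1-2/q$. We show by induction on $j$ that, for $\rho<\rho'\leq2$ and all solutions in $B_{\rho'}$,
\[\int_{B_\rho}V|\nabla u|^2\leq C(j,\rho,\rho')\,\varepsilon^{\min(1,j\vartheta)}\|\nabla u\|^2_{B_{\rho'}}.\]
The lemma then follows from the Cauchy--Schwarz inequality. The case $j=0$ is trivial.

For the inductive step take $\rho<\rho_1<\rho_2<\rho'$, and normalize $\|\nabla u\|_{B_{\rho'}}=1$. Let $w$ solve the $\sigma_*$-equation in $B_{\rho_2}$ with the boundary values of $u$. Then $\nabla w$ is bounded in $B_{\rho_1}$. By \eqref{eqn:meyers} and the $L^q$ theory for constant coefficients, it is also bounded in $L^q(B_{\rho_2})$.

The function $u-w\in H^1_0(B_{\rho_2})$ solves the $\sigma$-equation with source $-\div((\sigma-\sigma_*)\nabla w)$. Split the vector field $(\sigma-\sigma_*)\nabla w$ into its parts inside and outside $B_{\rho_1}$, and write $u-w=z+u_1$ accordingly. The energy estimate gives $\|\nabla z\|^2\leq C\varepsilon$ and $\|\nabla u_1\|^2\leq C\varepsilon^\vartheta$. Thus $w$ and $z$ contribute at most $C\varepsilon$ to the integral. Since $u_1$ is a solution in $B_{\rho_1}$, the induction hypothesis applies to it and gains the factor $\varepsilon^\vartheta$.
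\end{proof}

Suppose now that $\V$ is an $m$-dimensional space of solutions, $L\geq1$, and
\begin{equation}\label{eqn:growth}
0<\|\nabla u\|^2_{B_1}\leq e^L\|\nabla u\|^2_{B_{1/8}}\qquad(0\neq u\in\V).
\end{equation}
For $k\geq1$ consider the quadratic form
\[Y_r(u)=\int_{B_1}\min\{1,(r/|x|)^k\}|\nabla u|^2,\]
and let $Y_r^{\rm out}$ be the part of the integral over $|x|>r$. We have $r\D_rY_r=kY_r^{\rm out}$ and $Y_{1/4}\leq e^LY_{1/8}$. Integrating the derivative of $\log\det Y_r$ gives
\begin{equation}\label{eqn:pigeon}
\int_{1/8}^{1/4}\tr(Y_r^{-1}Y_r^{\rm out})\,\frac{dr}r\leq\frac{Lm}k.
\end{equation}

\begin{lem}\label{lem:measurable}
There are $C,\vartheta>0$ such that, if \eqref{eqn:growth} holds and $m\geq C|B_1\setminus E|^\vartheta L^{n-1}$, then $\|\nabla u\|_E^2\geq\frac18e^{-L}\|\nabla u\|^2_{B_1}$ on a subspace of dimension at least $m/8$.
\end{lem}
\begin{proof}
Take $k=8L$. For $r\in[1/8,1/4]$ let $(u_j)$ be an orthonormal basis for $Y_r$. On $B_r$ put $\varrho=\sum_j|\nabla u_j|^2$ and $\delta(x)=r-|x|+r/k$.

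The weight in $Y_r$ is at least $1/e$ on $B(x,\delta(x))$. By \eqref{eqn:DG}, for $y\in B(x,\delta/2)$ the functional $u\mapsto u(y)-u(x)$ has squared norm $\lesssim\delta^{2-n}$. That squared norm is $\sum_j|u_j(y)-u_j(x)|^2$. Caccioppoli's inequality and \eqref{eqn:meyers} now give $\avg_{B(x,\delta/8)}\varrho^{q/2}\lesssim\delta^{-nq/2}$. By a Whitney covering,
\[\int_{B_r}(\delta^n\varrho)^{q/2}\delta^{-n}\lesssim\int_{B_r}\delta^{-n}\lesssim k^{n-1}.\]
By Fubini's theorem, $\int_{1/8}^{1/4}\int_{B_r\setminus E}\delta^{-n}\,dx\,dr\lesssim k^{n-1}|B_1\setminus E|$. Together with \eqref{eqn:pigeon} this provides an $r$ with
\[\int_{B_r}\varrho\geq\frac m2,\qquad\int_{B_r\setminus E}\delta^{-n}\lesssim k^{n-1}|B_1\setminus E|.\]
H\"older's inequality then gives $\int_{B_r\setminus E}\varrho\lesssim k^{n-1}|B_1\setminus E|^{1-2/q}$, which is at most $m/4$ under our hypothesis.

So the form $\|\nabla u\|^2_{E\cap B_r}$ has trace at least $m/4$ with respect to $Y_r$. Its eigenvalues are at most $1$, so at least $m/8$ of them are at least $1/8$. Finally $Y_r(u)\geq e^{-L}\|\nabla u\|^2_{B_1}$.
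\end{proof}

Next we change variables so that $\sigma$ is nearly isotropic on every scale about the origin. The condition we want is
\begin{equation}\label{eqn:normal}
|D\sigma|+|x|^{-1}|\sigma^\circ|\,dx\leq K\,dx+\nu\qquad\text{in }B_1\setminus\{0\}.
\end{equation}

\begin{lem}\label{lem:normal}
Let $\sigma$ satisfy \eqref{eqn:hyp} in $B_1$, with $K+\I(0)$ small. There is a bi-Lipschitz map $\Phi:B_1\to\Phi(B_1)\subset B_1$ with $B_{cr}\subset\Phi(B_r)\subset B_r$ for $r\leq1$, such that
\[\hat\sigma=|\det D\Phi|\,D\Phi^{-1}(\sigma\circ\Phi)D\Phi^{-t}\]
satisfies \eqref{eqn:normal} with data $\hat K\lesssim K$ and $\hat\nu$, where $\hat\I(0)\lesssim\I(0)$. The bi-Lipschitz constant and $c$ depend only on $n$ and $\lambda$.
\end{lem}
\begin{proof}
Let $\psi\in C_c^\infty(B_1)$ be a probability density. Put
\[s(r)=\int\sigma(rz)\psi(z)\,dz,\qquad P(r)=(s(r)/4\lambda)^{1/2},\qquad\Phi(y)=P(|y|)y.\]
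Let $\omega(r)=Kr+r^{1-n}\nu(B_r)$. Poincar\'e's inequality gives $r|P'|+r^2|P''|\lesssim\omega(r)$, so
\[|D\Phi(y)-P(|y|)|+|y||D^2\Phi(y)|\lesssim\omega(|y|).\]
Both $\sup\omega$ and $\int_0^1\omega\,dr/r$ are $\lesssim K+\I(0)$. Hence $D\Phi$ is uniformly close to the constant matrix $P(0+)$, and $\Phi$ has the stated mapping properties.

By the chain rule, $|D\hat\sigma|\lesssim(\Phi^{-1})_\#|D\sigma|+|y|^{-1}\omega(|y|)\,dy$. Since $P^{-1}sP^{-1}$ is scalar, the potential estimate \cite[Lemma 7.16]{GT}, extended to $BV$ by approximation, gives almost everywhere
\[|\hat\sigma^\circ(y)|\lesssim\omega(|y|)+|\sigma(\Phi y)-s(|y|)|\lesssim\omega(|y|)+\int_{B_{|y|}}|\Phi y-z|^{1-n}\,d\nu(z).\]
We may therefore take $\hat\nu$ to be a constant multiple of
\[(\Phi^{-1})_\#\nu+\Big(|y|^{-n}\nu(B_{|y|})+|y|^{-1}\int_{B_{|y|}}|\Phi y-z|^{1-n}d\nu(z)\Big)dy.\]
By Fubini's theorem each term integrates $|y|^{1-n}$ to $\lesssim\I(0)$. For the last term, note that the annulus $|y|\sim R\geq|z|$ contributes $\lesssim R^{1-n}$ to $\int|y|^{-n}|\Phi y-z|^{1-n}dy$.
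\end{proof}

We now smooth the equation on the scale $h|x|$, where $0<h<1/100$. To keep the Laplacian unchanged, we average over the group $G$ of maps $T=sO$, with $s>0$ and $O\in SO(n)$. Let $\pi$ be a probability measure on $G$ supported in $\{\|T-I\|\leq h\}$. We take its density with respect to Haar measure to be smooth and $\lesssim h^{-\dim G}$, with first derivatives $\lesssim h^{-\dim G-1}$. For a solution $u$ in $B_1$ and $0<|x|<1/2$, define
\begin{gather*}
v(x)=\int u(Tx)\,d\pi,\qquad A(x)=\int O^t\sigma(Tx)O\,d\pi,\\
R(x)=\int\big(A(x)-O^t\sigma(Tx)O\big)T^t\nabla u(Tx)\,d\pi.
\end{gather*}
With $U_x=B(x,2h|x|)$, put
\[g(x)=|x|\Big(\avg_{U_x}|\nabla u|^2\Big)^{1/2},\qquad\beta=\beta_0+\beta_1,\quad\beta_0=K|x|,\quad\beta_1=|x|\frac{\nu(U_x)}{|U_x|}.\]
Fubini's theorem gives, for $r\leq1/4$,
\begin{gather}
h[g]_r^2+r^{2-n}\int_{B_r}\frac{g^2}{|x|^2}\lesssim r^{2-n}\|\nabla u\|^2_{B_{(1+2h)r}},\label{eqn:fubini}\\
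\int_{B_{1/4}}\beta_1|x|^{-n}\lesssim\I(0).\label{eqn:beta}
\end{gather}

\begin{lem}\label{lem:smoothing}
Assume \eqref{eqn:normal}. Then $v,A,R$ are smooth, $A$ is a conductivity, and $\div(A\nabla v)=\div R$. Moreover, uniformly in $h$,
\begin{gather*}
|x||\nabla A|+|A^\circ|\lesssim\min(\beta,h^{-1}),\qquad|x||R|\lesssim\min(h\beta,1)\,g,\\
h^{-1}|u-v|+|x||\nabla v|+h|x|^2|\nabla^2v|\lesssim g.
\end{gather*}
\end{lem}
\begin{proof}
The field $A\nabla v-R=\int sO^t(\sigma\nabla u)(Tx)\,d\pi$ is divergence free.

For a fixed smooth function $\varphi$ on $G$, the function $W(x)=\int\varphi(T)w(Tx)\,d\pi$ is smooth and satisfies
\begin{equation}\label{eqn:average}
|W(x)|+h|x||\nabla W(x)|\lesssim\avg_{B(x,h|x|)}|w|.
\end{equation}
Indeed, $T\mapsto Tx$ carries normalized Haar measure on $\{\|T-I\|\leq h\}$ to a measure with density $\lesssim(h|x|)^{-n}$. Every vector of length $|x|$ is of the form $Zx$, with $Z$ of bounded norm in the Lie algebra of $G$. By invariance of Haar measure, a derivative in the direction $Zx$ can be moved onto the density of $\pi$ and onto $\varphi$.

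The bounds for $v$ follow from \eqref{eqn:average} applied to $\nabla u$, and from \eqref{eqn:DG}. The bounds that do not involve $\beta$ follow in the same way from the boundedness of $\sigma$.

Let $\sigma_x$ be the mean of $\sigma$ over $U_x$. By \eqref{eqn:normal} and Poincar\'e's inequality,
\[\avg_{U_x}|\sigma-\sigma_x|\lesssim h\beta(x),\qquad|O^t\sigma_xO-\sigma_x|\lesssim h|\sigma_x^\circ|\lesssim h\beta(x).\]
The average of a constant matrix is constant. Applying \eqref{eqn:average} to $\sigma-\sigma_x$ therefore gives $|x||\nabla A|\lesssim\beta$ and $|A-\sigma_x|\lesssim h\beta$, and hence $|A^\circ|\lesssim\beta$. Finally,
\[|R|\lesssim\avg_{B(x,h|x|)}\big(|\sigma-\sigma_x|+h\beta(x)\big)|\nabla u|\lesssim h\beta(x)g(x)/|x|\]
by Lemma \ref{lem:linear}.
\end{proof}

\section{The evolution of the frequency operator}

Throughout this section we assume \eqref{eqn:normal} and \eqref{eqn:growth}. Replacing each $u\in\V$ by $u-u(0)$, we may assume that $u(0)=0$. Put $\hat x=x/|x|$, $a=A\hat x\cdot\hat x$ and $X=Ax/a$, and regard $X$ also as a derivation. For solutions $u,u'$ with averages $v,v'$, and for $r\leq1/4$, define
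\begin{align*}
H&=r^{1-n}\int_{\D B_r}a\,vv', & D&=r^{2-n}\int_{B_r}A\nabla v\cdot\nabla v',\\
F&=r^{1-n}\int_{\D B_r}a\,v\,Xv', & J&=r^{1-n}\int_{\D B_r}a\,Xv\,Xv'.
\end{align*}
We write $H_r(u)$ and $D_r(u)$ for the quadratic forms, so that $H_r(u)\sim[v]_r^2$. The \emph{frequency operator} on a subspace is the operator representing $D$ with respect to $H$. Let $\ell=g+|v|/h$. Primed quantities are those built from $u'$.

\begin{lem}\label{lem:identities}
We have
\[r\D_rH=F+F^t+E_1,\qquad F=D+E_2,\qquad r\D_rD=2J+E_3.\]
Each of $E_1/h$, $E_2/h$ and $E_3$ has the form
\[\int_{S^{n-1}}b_\theta(u,u')\,d\theta+r^{2-n}\int_{B_r}b_x(u,u')\frac{dx}{|x|^2},\]
where $b_\theta$ and $b_x$ are bilinear forms of rank at most $C(n)$, and
\[|b_\theta|\lesssim h\,(\beta\ell\ell')(r\theta),\qquad|b_x|\lesssim(\beta gg')(x).\]
\end{lem}
\begin{proof}
We have $X\cdot\hat x=|x|$ and $X-x=(A^\circ x-(A^\circ\hat x\cdot\hat x)x)/a$. So by Lemma \ref{lem:smoothing},
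\[|DX-I|\lesssim\min(\beta,h^{-1}),\qquad|x|\div(A\hat x)=(n-1)a+O(\beta),\qquad|x||\nabla(Xv)|\lesssim g/h.\]
The integrations by parts below produce no term at the origin, since $v$ and $g$ are bounded and $n\geq3$.

Differentiating the identity $\int_{\D B_r}avv'=\int_{B_r}\div(vv'A\hat x)$ gives the first formula, with $E_1=r^{1-n}\int_{\D B_r}O(\beta)vv'$. Green's formula gives the second, with
\[E_2=r^{2-n}\Big(\int_{\D B_r}v\,R'\cdot\hat x-\int_{B_r}\nabla v\cdot R'\Big).\]
For the third, integrate the Rellich identity
\[\div\big((A\nabla v\cdot\nabla v)X-2(Xv)A\nabla v\big)=(n-2)A\nabla v\cdot\nabla v+Q\nabla v\cdot\nabla v-2Xv\,\div R\]
over $B_r$. Here the matrix $Q=O(\beta)$ depends only on $A$. We obtain $r\D_rD=2J+E_3$, where $E_3$ is the polarization of
\[r^{2-n}\Big(\int_{B_r}\big(Q\nabla v\cdot\nabla v+2R\cdot\nabla(Xv)\big)-2\int_{\D B_r}Xv\,R\cdot\hat x\Big).\]
The bounds now follow from Lemma \ref{lem:smoothing}. At each point the integrands involve only the finitely many linear functionals $v,\nabla v,\nabla^2v,R$ of $u$, which bounds their rank.
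\end{proof}

We next choose the radius at which the evolution starts.

\begin{lem}\label{lem:start}
There are constants $b,c_1,C_1$, a radius $r_0\in[1/8,1/4]$, and a subspace $\W\subset\V$ of dimension at least $3m/4$, with the following property. If $k=bL$ and $hk\leq c_1$, then for $u\in\W$
\[[u]^2_{r_0}\sim H_{r_0}(u),\qquad Y_{r_0}(u)+D_{r_0}(u)\leq C_1LH_{r_0}(u).\]
\end{lem}
\begin{proof}
By \eqref{eqn:pigeon} there is an $r_0$ with $\tr(Y_{r_0}^{-1}Y_{r_0}^{\rm out})\leq2m/b$. Hence $Y_{r_0}^{\rm out}\leq(8/b)Y_{r_0}$ on a subspace $\W$ of dimension at least $3m/4$.

Let $S=\{r_0<|x|<(1+1/k)r_0\}$. Caccioppoli's inequality, followed by integration along rays, gives
\[\|\nabla u\|^2_{B_{r_0}}\lesssim k^2\|u\|_S^2\lesssim k[u]^2_{r_0}+Y_{r_0}^{\rm out}(u),\]
with constants independent of $b$. We fix $b$ so large that $Y_{r_0}(u)\lesssim k[u]_{r_0}^2$ on $\W$.

By Lemma \ref{lem:smoothing} and \eqref{eqn:fubini}, we have $D_{r_0}\lesssim Y_{r_0}$ and $[u-v]^2_{r_0}\lesssim hY_{r_0}\lesssim hk[u]^2_{r_0}$. The claim follows when $c_1$ is small.
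\end{proof}

A bound for the frequency of $v$ gives pointwise control of the original solution $u$.

\begin{lem}\label{lem:pointwise}
There are constants $M$ and $c_2\leq\min(1,c_1)$ such that the following holds for $\kappa\geq k$ and $h=c_2/\kappa$. Suppose that $u\in\W$, and that $D_s(u)\leq\kappa H_s(u)$ for all $s\in[r,r_0]$. Then
\begin{gather}
[v]_s^2\leq4(s/r)^{M\kappa}[v]_r^2\qquad(r\leq s\leq r_0),\label{eqn:lower}\\
r^{2-n}\|\nabla u\|^2_{B_{(1+2h)r}}\lesssim\kappa H_r(u),\label{eqn:energy}\\
g(x)^2\lesssim\kappa^{n+1}\big(1+\kappa(1-|x|/r)\big)^{-\gamma}H_r(u)\qquad(0<|x|\leq r),\label{eqn:gbound}\\
\ell(x)^2\lesssim\kappa^{n+1}H_r(u)\qquad(|x|=r).\label{eqn:lbound}
\end{gather}
\end{lem}
\begin{proof}
Let $r\leq s<s'\leq r_0$ with $s'\leq(1+\varepsilon/\kappa)s$. Integration along rays gives
\[\int_{S^{n-1}}|v(s'\theta)-v(s\theta)|^2d\theta\lesssim\frac\varepsilon\kappa D_{s'}(u)\lesssim\varepsilon[v]_{s'}^2.\]
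For a fixed small $\varepsilon$ we get $[v]_{s'}\leq2[v]_s$. Iteration proves \eqref{eqn:lower}, with an $M\geq2n$ that does not depend on $c_2$.

Put $p=2M\kappa$, $w=\min\{1,(r/|x|)^p\}$ and $Z=r^{2-n}\int_{B_1}w|\nabla u|^2$. We require $ph\leq1$, so that $w$ is comparable to a constant on each $U_x$. Test the equation with $\chi^2wu$, where $\chi\in C_c^\infty(B_1)$ equals one on $B_{1/2}$. This gives
\[Z\lesssim r^{2-n}\Big(p^2\int_{r<|x|<1}\frac{wu^2}{|x|^2}+\int_{r_0<|x|<1}w|\nabla u|^2\Big).\]

In the region $|x|>r_0$ we use, on each ray, the elementary inequality
\[p^2\int_{r_0}^1(r_0/s)^pf^2\,ds\lesssim pf(r_0)^2+\int_{r_0}^1(r_0/s)^p|\D_sf|^2\,ds.\]
Since $p\geq k$, Lemma \ref{lem:start} and \eqref{eqn:lower} bound the contribution of this region by a constant times
\[r^{2-n}(r/r_0)^p\big(p[u]^2_{r_0}+Y_{r_0}(u)\big)\lesssim r^{2-n}(r/r_0)^{p}\kappa[v]_{r_0}^2\lesssim\kappa[v]_r^2.\]

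In the region $r<|x|<r_0$ we use $u^2\leq2v^2+2(u-v)^2$. By \eqref{eqn:lower} the first term contributes $\lesssim\kappa[v]_r^2$. Since $|u-v|\lesssim hg$, the second contributes $\lesssim p^2h^2Z$. We now fix $c_2$ so small that this can be absorbed. Then $Z\lesssim\kappa H_r(u)$, which implies \eqref{eqn:energy}.

For $|x|\leq r$, the ball about $x$ of radius $\rho=r-|x|+2hr$ contains $U_x$ and lies in $B_{(1+2h)r}$. By \eqref{eqn:morrey},
\[g(x)^2\lesssim h^{-n}|x|^{2-n}(h|x|/\rho)^\gamma r^{n-2}Z\leq h^{-n}(hr/\rho)^\gamma Z.\]
This is \eqref{eqn:gbound}. Finally, $[u]_r^2\lesssim[v]_r^2+hZ\lesssim H_r(u)$ by \eqref{eqn:fubini}. For $|x|=r$, \eqref{eqn:DG} then gives
\[v(x)^2\lesssim\avg_{U_x}u^2\lesssim h^{-n}\big(h[u]_r^2+h^2Z\big)\lesssim\kappa^{n-1}H_r(u),\]
and \eqref{eqn:lbound} follows.
\end{proof}

We come to the monotonicity formula. The point is that the term $\Theta$ does not depend on the dimension of the space.

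\begin{lem}\label{lem:monotone}
Let $\kappa\geq k$ and $h=c_2/\kappa$. There is a function $\Theta\geq0$, with
\[\int_0^{r_0}\Theta(r)\,\frac{dr}r\lesssim\kappa^n\I(0),\]
that has the following property. If $D_s\leq\kappa H_s$ on a subspace $\W'\subset\W$ for all $s\in[r,r_0]$, then the trace $N$ of the frequency operator of $\W'$ satisfies
\[-r\D_rN\lesssim Kr\kappa m+\Theta(r).\]
\end{lem}
\begin{proof}
By \eqref{eqn:lower}, $H_r$ is positive definite on $\W'$. We work in an orthonormal basis for $H_r$. Lemma \ref{lem:identities} gives
\[r\D_rN=2\tr J+\tr E_3-2\tr D^2-\tr\big((E_1+E_2+E_2^t)D\big).\]
By Bessel's inequality,
\[\tr J\geq\tr(F^tF)\geq\tr D^2+2\tr(DE_2).\]
Since $0\leq D\leq\kappa\leq1/h$, we conclude that
\[-r\D_rN\lesssim\|E_1/h\|_1+\|E_2/h\|_1+\|E_3\|_1,\]
where $\|\cdot\|_1$ is the trace norm.

Split each integrand in Lemma \ref{lem:identities} into two parts by multiplying it by $\beta_0/\beta$ and by $\beta_1/\beta$. We estimate the two parts in different ways.

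The parts containing $\beta_0\leq Kr$ are estimated after integration. By the Cauchy--Schwarz inequality, \eqref{eqn:fubini} and \eqref{eqn:energy}, their integrals have operator norm $\lesssim Kr\kappa$. Their trace norm is therefore $\lesssim Kr\kappa m$.

The parts containing $\beta_1$ are estimated before integration. At each point they have bounded rank, so their trace norm is comparable to their operator norm. By \eqref{eqn:gbound} and \eqref{eqn:lbound}, their integrals have trace norm at most a constant times
\[\Theta(r)=\kappa^n\int_{S^{n-1}}\beta_1(r\theta)\,d\theta+\kappa^{n+1}r^{2-n}\int_{B_r}\frac{\beta_1(x)}{(1+\kappa(1-|x|/r))^\gamma}\frac{dx}{|x|^2}.\]
In the second term substitute $y=|x|/r$. Since $\gamma>1$ and $n\geq3$,
\[\int_0^{r_0}\Theta\,\frac{dr}r\leq\kappa^n\Big(1+\kappa\int_0^1\frac{y^{n-3}\,dy}{(1+\kappa(1-y))^\gamma}\Big)\int_{B_{1/4}}\frac{\beta_1}{|x|^n}\lesssim\kappa^n\I(0),\]
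where the last step uses \eqref{eqn:beta}.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Assume first that \eqref{eqn:normal} and \eqref{eqn:growth} hold. Take $\kappa=\max(b,16C_1)L$ and $h=c_2/\kappa$. By Lemma \ref{lem:start}, at the radius $r_0$ the frequency operator of $\W$ is at most $\kappa/16$.

Let $r$ decrease from $r_0$. Whenever the largest eigenvalue of the frequency operator reaches $\kappa$, replace the current space by the span of its eigenvectors with eigenvalues below $\kappa$, and continue. The spaces are nested, so every element of the current space has satisfied $D_s\leq\kappa H_s$ at all earlier radii. In particular $H_r$ stays positive definite by \eqref{eqn:lower}, and Lemma \ref{lem:monotone} applies between the replacements.

There are at most $m$ replacements. Each dimension removed lowers $N$ by exactly $\kappa$, and $N$ is never negative. If $j$ dimensions are removed in total, then
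\[j\kappa\leq\frac{\kappa m}{16}+C\big(K\kappa m+\kappa^n\I(0)\big).\]
When $K$ is small and $m$ is a large enough multiple of $\I(0)L^{n-1}$, this gives $j\leq m/4$. The final space has dimension at least $m/2$, and satisfies $D_r\leq\kappa H_r$ for all $r\leq r_0$.

For $u$ in this space we use \eqref{eqn:energy}, \eqref{eqn:lower}, \eqref{eqn:DG} and $u(0)=0$. They give, for $r\leq1/8$,
\[r^{2-n}\|\nabla u\|^2_{B_r}\lesssim\kappa8^{M\kappa}[v]^2_{r/8}\lesssim\kappa8^{M\kappa}\sup_{B_{r/4}}u^2\lesssim\kappa8^{M\kappa}r^{2-n}\|\nabla u\|^2_{B_{r/2}}.\]
This is the doubling inequality.

In the general case, let $\Phi$ and $c$ be as in Lemma \ref{lem:normal}, and put $r_*=c/8$. The functions $u\circ\Phi$ are solutions for $\hat\sigma$, whose ellipticity depends only on $n$ and $\lambda$. They satisfy \eqref{eqn:growth} with $L+C$ in place of $L$. Since $B_r\subset\Phi(B_{r/c})$ and $\Phi(B_{r/2})\subset B_{r/2}$, a bounded number of applications of their doubling inequality gives the one for $u$.
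\end{proof}

From here on, constants may also depend on $K$ and on the sets involved. They never depend on $\nu$, $m$, $L$ or $\tau$.

\begin{lem}\label{lem:chain}
Let $W$ be open and connected, let $S\subset W$ be compact, and let $\delta>0$ be small enough. There is a $C$ such that the following holds. Suppose that $\sigma$ satisfies \eqref{eqn:hyp} in $W$ with $\nu(W)\leq1/C$. Let $\V$ be an $m$-dimensional space of solutions in $W$, with a Hilbert norm $\|\cdot\|$ such that
\[e^{-L}\|u\|^2\leq\|\nabla u\|_S^2\leq\|\nabla u\|_W^2\leq\|u\|^2,\]
where $L\geq1$ and $m\geq C\nu(W)L^{n-1}$. Then for each $x\in S$ there is a subspace of dimension at least $m/C$ on which $\|\nabla u\|^2_{B(x,\delta)}\geq e^{-CL}\|u\|^2$.
\end{lem}
\begin{proof}
We may enlarge $S$ so that it is connected. Cover it by $N_0$ balls $B(y,\delta)$ with $y\in S$. The forms $\|\nabla u\|^2_{B(y,\delta)}$ have, in total, at least $m$ eigenvalues that are at least $e^{-L}/N_0$. Otherwise a nonzero vector orthogonal to all the corresponding eigenvectors would violate the hypothesis. So the required bound holds on one of these balls, on a subspace of dimension at least $m/N_0$.

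We can pass from $B(y,\delta)$ to $B(y',\delta)$ whenever $y'\in S$ and $|y-y'|\leq\delta$, as follows. By averaging, there is a $z\in B(y',\delta/2)$ with $\I(z)\leq C\delta^{1-n}\nu(W)$. Rescale $B(z,3\delta/r_*)$ to the unit ball. This does not increase $\I$ at the centre, and it multiplies $K$ by $3\delta/r_*$. Since $B(y,\delta)\subset B(z,3\delta)$, Theorem \ref{thm:doubling} applies when $\delta$ is small. It gives the bound on $B(z,\delta/2)\subset B(y',\delta)$, at the price of halving the dimension and multiplying $L$ by a constant. A bounded number of such steps reaches $x$.
\end{proof}

We now produce a large space of global solutions. Let $U$ be as in Theorem \ref{thm:localized}; the case $U=\Omega$ is allowed. Choose a small coordinate cylinder $Q$ about the given point of $\Gamma$, in which $\D\Omega$ is a Lipschitz graph and $\overline Q\cap\D\Omega\subset\Gamma$. Put $\tilde\Omega=\Omega\cup Q$ and $\tilde U=U\cup Q$.

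Extend $\sigma$ to $Q$ by reflection across the graph. Then use a smooth cutoff, supported outside $\overline\Omega$, to make it equal to $I$ on a ball $B(z_0,4\rho)\subset\subset Q\setminus\overline\Omega$. The extension satisfies \eqref{eqn:hyp} in $\tilde U$, with $K$ replaced by $C(K+1)$ and with a measure of mass at most $C\nu(U)$.

Let $\mathcal S$ be the space of $u\in H^1_0(\tilde\Omega)$ that are solutions outside $\overline{B(z_0,\rho)}$, with the norm $\|u\|=\|\nabla u\|_{\tilde\Omega}$. Each $u\in\mathcal S$ restricts to some $u_f$ in $\Omega$, where $f$ has compact support in $\Gamma$ and $\|f\|_{H^{1/2}}\leq C\|u\|$.

\begin{lem}\label{lem:family}
Let $U'\subset\subset U$, and let $\delta$ be small enough. There is a $C$ such that, if $\nu(U)\leq1/C$, then for each $x\in U'$ and each integer $\tau\geq1$ there is a subspace of $\mathcal S$, of dimension at least $\tau^{n-1}/C$, on which
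\[\|\nabla u\|^2_{B(x,\delta)}\geq e^{-C\tau}\|u\|^2.\]
\end{lem}
\begin{proof}
Let $\phi$ range over the span of the spherical harmonics of degrees $1,\dots,\tau$ on $\D B(z_0,\rho)$. This space has dimension at least $c\tau^{n-1}$. Let $u\in\mathcal S$ be the solution with surface source $\phi$, so that $\|u\|\leq C\|\phi\|_{L^2}$.

In $B(z_0,4\rho)$, the function $u$ is the sum of a harmonic function and the Euclidean single layer potential of $\phi$. Separation of variables shows that their gradients are orthogonal on the annulus $2\rho\leq|x-z_0|\leq3\rho$. It also shows that the energy of the single layer there is at least $e^{-C\tau}\|\phi\|^2_{L^2}$.

Now apply Lemma \ref{lem:chain} with $L=C\tau$ and $W=\tilde U\setminus\overline{B(z_0,\rho)}$, taking for $S$ the union of the annulus and $\overline{U'}$. The condition on the dimension holds for all $\tau$ at once when $\nu(U)$ is small.
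\end{proof}

Solutions are related to DN maps by the monotonicity inequalities \cite{KSS,Ikehata}
\begin{equation}\label{eqn:mono}
\int_\Omega\sigma(\sigma^{-1}-\sigma'^{-1})\sigma\nabla u_f\cdot\nabla u_f\leq(\Lambda_{\sigma'}-\Lambda_\sigma)(f,f)\leq\int_\Omega(\sigma'-\sigma)\nabla u_f\cdot\nabla u_f.
\end{equation}
The second is Dirichlet's principle. For the first, let $u_f'$ be the solution for $\sigma'$. Integrate the inequality $\sigma'\xi\cdot\xi\geq2j\cdot\xi-\sigma'^{-1}j\cdot j$ with $\xi=\nabla u'_f$ and $j=\sigma\nabla u_f$.

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Let $x\in\Omega'$ with $\I(x)\leq\eta$. Then $\nu(\Omega)\leq\eta(\operatorname{diam}\Omega)^{n-1}$, so Lemma \ref{lem:family} applies with $U=\Omega$ when $\eta$ is small. We apply Theorem \ref{thm:doubling} to the resulting space in $B(x,\delta/r_*)$. Both its dimension and $L^{n-1}$ are comparable to $\tau^{n-1}$, so one choice of $\eta$ serves for all $\tau$.

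We obtain a space $\V_\tau\subset\mathcal S$ of dimension at least $c\tau^{n-1}$ on which
\begin{equation}\label{eqn:final}
\|\nabla u\|^2_{B(x,r)}\leq e^{C\tau}\|\nabla u\|^2_{B(x,r/2)},\qquad\|\nabla u\|^2_{B(x,r)}\geq r^{C\tau}\|u\|^2
\end{equation}
for all $r\leq\delta$. The second inequality follows by iterating the first.

By \eqref{eqn:mono}, an inclusion of contrast $c_0$ on $E$ satisfies
\[|(\Lambda_{\sigma'}-\Lambda_\sigma)(f,f)|\geq c\,c_0\|\nabla u_f\|_E^2.\]
Choosing $\tau\sim k^{1/(n-1)}$ proves the assertion for balls. Note that the lower bound \eqref{eqn:final} makes the map $u\mapsto f$ injective on $\V_\tau$.

For general $E$, take $x$ to be a density point of $E$ that lies in $\Omega'\cap\{\I\leq\eta\}$. By \eqref{eqn:final}, after rescaling any ball $B(x,r)$ with $r\leq\delta$, the space $\V_\tau$ satisfies \eqref{eqn:growth} with $L=C\tau$. Here $C$ is independent of $r$. We can therefore fix an $r$, independent of $\tau$, for which $|B(x,r)\setminus E|/r^n$ is small enough for Lemma \ref{lem:measurable}. That lemma gives a subspace of dimension at least $c\tau^{n-1}$ on which
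\begin{equation}\label{eqn:onE}
\|\nabla u\|_E^2\geq e^{-C_E\tau}\|u\|^2.
\end{equation}
This proves \eqref{eqn:eigen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
By \eqref{eqn:onE}, the set $\N\cap\Omega'\cap\{\I\leq\eta\}$ has measure zero. The weak-type inequality for the Riesz potential gives $|\{\I>\eta\}|\leq C(\nu(\Omega)/\eta)^{n/(n-1)}$, which proves (i).

For (ii), take $\nu=(|\nabla\sigma|-K)_+dx$. H\"older's inequality bounds $\I$ uniformly by $C\|(|\nabla\sigma|-K)_+\|_{L^p}$.

For (iii), let $x$ be a density point of $E$, at height $s$ above the graph that represents $\Gamma$. Let $Q$ be the cylinder of radius $s$ and height $Cs$ centred at the boundary point below $x$. Extend $\sigma$ to $Q$ as before, and dilate by $1/s$. The sets $Q$, $B(z_0,4\rho)$ and $W=Q\setminus\overline{B(z_0,\rho)}$, and the point $x$, can then be taken to depend only on the Lipschitz constant of the graph.

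In $Q$ the extension satisfies \eqref{eqn:hyp}, with a bounded $K$ coming from the cutoff and with
\[\sup\I\leq Cs^{1-n/p}\|\nabla\sigma\|_{L^p}.\]
The proofs of Lemma \ref{lem:family} and Theorem \ref{thm:detect} use the regularity of $\sigma$ only in $W$. They therefore apply as soon as $s$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localized}]
It suffices to treat a smaller concentric ball $B=B(x,r)$ with $B(x,2r)\subset\subset U$. Suppose that the first assertion fails. Then there is a $C_0$ with
\[\|\nabla u\|_B\leq C_0\|\nabla u\|_{\Omega\setminus U}\qquad(u\in\mathcal S).\]
By the Riesz representation theorem, for each vector field $\xi\in L^2(B)$ there is a field $\xi'\in L^2(\Omega\setminus U)$, depending linearly on $\xi$, such that $\|\xi'\|\leq C_0\|\xi\|$ and $\int(\xi-\xi')\cdot\nabla u=0$ for all $u\in\mathcal S$.

Let $w\in H_0^1(\tilde\Omega)$ solve $\div(\sigma\nabla w)=\div(\xi-\xi')$. Then $w$ is a solution in $\tilde U\setminus\overline B$, and $\|\nabla w\|_{\tilde\Omega}\leq C(1+C_0)\|\xi\|$. Testing with the elements of $\mathcal S$ that have smooth sources in $B(z_0,\rho)$ shows that $w=0$ in that ball.

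Take $\xi=\chi_B\nabla u$, where $u$ ranges over the space of Lemma \ref{lem:family}, with $\delta\leq r$. Then $\|u\|\leq e^{C\tau}\|\xi\|$. Let $S=\{5r/4\leq|y-x|\leq7r/4\}$, and let $\chi$ be a cutoff that passes from one to zero across $S$. Denote by $\bar u$ and $\bar w$ the means of $u$ and $w$ over $S$. Test the equation for $w$ with $\chi(u-\bar u)$, test the equation for $u$ with $\chi(w-\bar w)$, and subtract. This gives
\[\|\xi\|^2=\int_S\sigma\nabla\chi\cdot\big((u-\bar u)\nabla w-(w-\bar w)\nabla u\big)\leq C\|u\|\,\|\nabla w\|_S.\]
Hence, once $\tau\geq\log(1+C_0)$, the functions $w$ form a space of dimension at least $c\tau^{n-1}$ on which
\[\|\nabla w\|^2_S\geq e^{-C\tau}\|\nabla w\|^2_{\tilde\Omega},\]
with $C$ independent of $C_0$.

If $\nu(U)$ is small, we may apply Lemma \ref{lem:chain} in the connected set $\tilde U\setminus\overline B$ to the compact set $S\cup\{z_0\}$, with a radius at most $\rho$. It produces one of these functions $w$ whose gradient does not vanish in $B(z_0,\rho)$. This contradiction proves the first assertion.

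For the second, \eqref{eqn:mono} gives, with the appropriate sign,
\[\pm(\Lambda_{\sigma'}-\Lambda_\sigma)(f_j,f_j)\geq c\,c_0\|\nabla u_{f_j}\|_B^2-C\|\nabla u_{f_j}\|^2_{\Omega\setminus U}.\]
The right-hand side is positive for large $j$.
\end{proof}

\end{document}
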